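# Average-Iterate Non-Convergence of Regret Matching in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether the average strategy of Regret Matching (RM) has a limit in two-player zero-sum games. It is classical that this average approaches the *set* of Nash equilibria. We show that it need not converge to a point. The counterexample is an explicit symmetric $10\times10$ game with integer payoffs in $[-5,5]$, played from the standard uniform initialization. It covers every polynomial averaging scheme and applies to vanilla counterfactual regret minimization. In larger games of the same form, the average oscillates forever between equilibria whose total variation distance is arbitrarily close to $1$. Our analysis splits the regret vector into two oscillations of asymptotically equal frequency, whose relative phase drifts without bound and determines the equilibrium being played. The same mechanism makes the two-player Brown–von Neumann–Nash dynamics fail to converge from an open set of initial conditions.

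## 1 Introduction

Self-play between regret minimizers is a standard way to solve large zero-sum games. Regret Matching (Hart and Mas-Colell, 2000) is among the most widely used minimizers. It has no step size, and it is the local update in counterfactual regret minimization (CFR) (Zinkevich et al., 2007). When both players run RM, their average strategies have duality gap $O(1/\sqrt T)$ after $T$ rounds, by the usual argument for no-regret play (Freund and Schapire, 1999).

This guarantee is often summarized by saying that the average converges to a Nash equilibrium. It only shows that every *limit point* is an equilibrium. The difference matters when equilibria are not unique, as in Kuhn poker. First, the average is the strategy that is deployed, and different equilibria perform differently against imperfect opponents. Second, one would like to know which equilibrium a solver selects (Leal, 2026). Without a limit, the answer keeps depending on when the solver is stopped.

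Convergence to a point has recently been settled for several related procedures. The last iterates of some scale-invariant variants of RM$^+$ converge to a single equilibrium in every zero-sum matrix game; see Nguyen et al. (2026), Li and Huang (2026), and the earlier work discussed there. Alternating RM converges to a point in potential games (Lin et al., 2026). The *last* iterate of RM can diverge in rock-paper-scissors (Lee et al., 2021), but its average converges there because the equilibrium is unique.

The closest work is by Moon (2026), who proves that fictitious play has no limit in certain zero-sum games whose equilibrium set has positive measure. That argument relies on exact best responses. Bolte et al. (2024) give counterexamples of a similar kind for the Frank–Wolfe algorithm. To our knowledge, the question has remained open for the average of RM. We prove the following.

1. **Non-convergence of the average.** In an explicit $10\times10$ game, the average strategy of RM has no limit (Theorem 1). This remains true if round $t$ receives weight $t^\gamma$, for any $\gamma\ge0$.

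   **Technical contribution.** We reduce RM *exactly* to two complex recursions with a common step size. The ratio of the two variables has convergent modulus and divergent argument, so its limit points form a circle. The average strategy tracks a function of this ratio. The drift is caused entirely by an action that is never played after the first round.

2. **Oscillations of nearly maximal size.** Two limit points of the average can be at total variation distance arbitrarily close to $1$ (Theorem 2).

3. **Non-convergence on an open set in continuous time.** The Brown–von Neumann–Nash (BNN) dynamics (Brown and von Neumann, 1950) move each strategy toward its positive regrets. They approach the equilibrium set in zero-sum games (Hofbauer and Sandholm, 2009) and have recently been proposed as a last-iterate solver (Zhang and Stella, 2026). We give a $9\times4$ game in which the two-player dynamics have no limit from a nonempty open set of initial conditions (Theorem 3).

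## 2 Preliminaries on Regret Matching

**Notation.** Let $\Delta^n$ be the probability simplex, $\mathbf 1$ the all-ones vector, and $[\cdot]^+$ the componentwise positive part. We write $a\asymp b$ if $a/b$ lies between two positive constants. The letters $c,C$ denote positive constants that may change from line to line.

In the game with payoff matrix $A$, the row player chooses $x$ to maximize $x^\top Ay$ and the column player chooses $y$ to minimize it. We study the deterministic, full-feedback form of RM used in game solving.

> **Algorithm 1: Regret Matching (RM)**
>
> Set $R^0=0$ and $S^0=0$, and let $x^1,y^1$ be uniform. For $t=1,2,\dots$:
>
> 1. $v^t=(x^t)^\top Ay^t$.
> 2. $R^t=R^{t-1}+Ay^t-v^t\mathbf 1$ and $S^t=S^{t-1}-A^\top x^t+v^t\mathbf 1$.
> 3. $x^{t+1}=[R^t]^+/\|[R^t]^+\|_1$ and $y^{t+1}=[S^t]^+/\|[S^t]^+\|_1$.

A default strategy is used when a denominator vanishes, which never happens in our examples. For $\gamma\ge0$, define
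$$\bar x_\gamma^T=\frac{\sum_{t\le T}t^\gamma x^t}{\sum_{t\le T}t^\gamma}.$$
The usual output is $\bar x_0^T$. If a matrix game is written in extensive form with one information set per player, then CFR with simultaneous updates is Algorithm 1.

**Symmetric games.** Suppose that $A=-A^\top$. The value is $0$, and $x\in\Delta^n$ is an equilibrium strategy exactly when $Ax\le0$. Induction on $t$ gives
$$x^t=y^t,\qquad v^t=0,\qquad R^t=S^t=A\sum_{s\le t}x^s. \tag{1}$$

## 3 Non-Convergence of the Average of RM

We describe the game in Section 3.1, find the limiting behavior of the regrets in Section 3.2, and pass to the averages in Section 3.3. Viewing a learning rule as a rotation whose discrete steps add energy is familiar from Bailey and Piliouras (2018, 2019). Using the opening rounds to install a prescribed regret offset is also a known device; see Lin et al. (2026).

### 3.1 The Game and Its Regret Dynamics

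Fix an integer $k\ge1$ and $\varepsilon\in[0,1]$. Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, and put $d=(1,1)$ and $d'=(1,-1)$. The game has $n=5k+5$ actions:

- a special action $0$;
- a set $P$ of four actions, labeled by $e_1,-e_1,e_2,-e_2$;
- a set $Q$ of $5k$ actions, with $k$ actions for each of the labels $5d,-3d,-4d,5d',-5d'$.

We identify actions in $P\cup Q$ with their labels. The payoffs are
$$A_{ab}=-A_{ba}=\langle a,b\rangle\quad(a\in P,\ b\in Q),\qquad A_{\pm e_1,0}=-A_{0,\pm e_1}=\varepsilon,$$
and all other entries are zero. For $k=\varepsilon=1$, this is
$$A=\begin{pmatrix}0&-\ell^\top&0\\ \ell&0&B\\0&-B^\top&0\end{pmatrix},\quad \ell=\begin{pmatrix}1\\1\\0\\0\end{pmatrix},\quad B=\begin{pmatrix}5&-3&-4&5&-5\\-5&3&4&-5&5\\5&-3&-4&-5&5\\-5&3&4&5&-5\end{pmatrix}. \tag{2}$$

Throughout this section, constants may depend on $k$ and $\gamma$, but not on $\varepsilon$ or on time. Set $\sigma=\sqrt{50k}$ and $L=\varepsilon/n$, and let $\kappa:\mathbb R\to[-L,L]$ be the projection onto $[-L,L]$. Define
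$$p^t=\sum_{s\le t}\sum_{b\in Q}x_b^s\,b,\qquad q^t=\sigma\sum_{s\le t}\sum_{a\in P}x_a^s\,a,$$
and the complex numbers
$$u_t=p_1^t+iq_1^t,\qquad w_t=p_2^t+iq_2^t.$$

**Lemma 1 (Exact reduction).** *Action $0$ has probability zero from round $2$ on. For all $t\ge1$, the number $h_t=\sigma/\|[R^t]^+\|_1$ is well defined and satisfies $h_t\asymp(|u_t|+|w_t|)^{-1}$. Moreover, $u_1=w_1=-2k/n$ and*
$$u_{t+1}=(1+ih_t)u_t+ih_t\,\kappa(\operatorname{Re}u_t),\qquad w_{t+1}=(1+ih_t)w_t. \tag{3}$$

*Proof.* The labels in $P$ sum to $0$, and those in $Q$ sum to $-2kd$. This gives $u_1$ and $w_1$.

Suppose that the claims hold before time $t$. The cumulative weight of action $0$ is then $1/n$, so (1) gives $R_0^t\le0$ and
$$R_{\pm e_1}^t=\pm p_1^t+L,\qquad R_{\pm e_2}^t=\pm p_2^t,\qquad R_b^t=-\langle b,q^t\rangle/\sigma\quad(b\in Q). \tag{4}$$
Since $|w_t|\ge|w_1|>L$, it follows that $\|[R^t]^+\|_1\asymp|u_t|+|w_t|>0$. Also $x_0^{t+1}=0$.

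Using $3^2+4^2=5^2$ and $dd^\top+d'd'^\top=2I$, we get
$$\sum_{b\in Q}b\,[-\langle b,q\rangle]^+=-\sigma^2q\qquad\text{for all }q\in\mathbb R^2.$$
In addition, $[s+L]^+-[-s+L]^+=s+\kappa(s)$ for all real $s$. Therefore
$$p^{t+1}=p^t-h_tq^t,\qquad q^{t+1}=q^t+h_t\big(p^t+\kappa(p_1^t)e_1\big),$$
which is (3). ∎

### 3.2 Limit Points of the Regret Ratio

The common factor $1+ih_t$ in (3) suggests studying $Z_t=u_t/w_t$. We control its modulus with the energy
$$G_t=|u_t|^2+2K(\operatorname{Re}u_t),\qquad K(p)=\int_0^p\kappa(s)\,ds.$$
Note that $0\le2K(p)\le\min\{p^2,2L|p|\}$.

**Lemma 2 (The modulus converges).** *We have $|u_t|\asymp|w_t|\asymp\sqrt t$ and $h_t\asymp t^{-1/2}$. Moreover, $|Z_t|\to r$ for some $r\in[1,1+C\varepsilon]$.*

*Proof.* Write $u_t=p+iq$, $h=h_t$ and $p'=p-hq=\operatorname{Re}u_{t+1}$. By (3),
$$|u_{t+1}|^2=(1+h^2)|u_t|^2+2hq\kappa(p)+h^2\big(2p\kappa(p)+\kappa(p)^2\big).$$
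Since $\kappa$ is nondecreasing,
$$2K(p')=2K(p)-2hq\kappa(p)+E_t,\qquad E_t:=2\int_p^{p'}\big(\kappa(s)-\kappa(p)\big)\,ds\ge0.$$
Checking the cases $|p|\le L$ and $|p|>L$ shows that $2p\kappa(p)-2K(p)=\kappa(p)^2$. Adding the two identities therefore gives
$$G_{t+1}=(1+h_t^2)G_t+2h_t^2\kappa(p)^2+E_t. \tag{5}$$

*Growth.* We have $|w_{t+1}|^2=(1+h_t^2)|w_t|^2$. Thus $G_t/|w_t|^2$ is nondecreasing, and it is at least $1$ at $t=1$. Together with $|u_t|^2\le G_t\le2|u_t|^2$, this gives $h_t\asymp G_t^{-1/2}$. Furthermore, $\kappa(p)^2\le G_t$ and $E_t\le4Lh|q|\le CL$. Hence (5) yields $G_{t+1}-G_t\asymp1$. Consequently $G_t\asymp t$, $|u_t|\asymp\sqrt t$ and $h_t\asymp t^{-1/2}$.

*Rotation.* By (3), $u_{t+1}/u_t=1+ih_t+O(1/t)$. So there are a constant $t_0$ and arguments $\theta_t$ of $u_t$ with
$$\theta_{t+1}-\theta_t\asymp t^{-1/2}\qquad(t\ge t_0). \tag{6}$$

*Summability.* The term $E_t$ vanishes unless the segment from $p$ to $p'$ meets $[-L,L]$. In that case $|p|\le L+h|q|\le C$, so $|\cos\theta_t|\le C/\sqrt t$.

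Consider a block $T\le t<2T$ with $T\ge t_0$. By (6), the angle makes $O(\sqrt T)$ turns in the block, and each turn contains $O(1)$ rounds with $E_t\ne0$. Thus the block contributes $O(L/\sqrt T)$ to $\sum_tE_t/t$. Summing over dyadic blocks and the first $t_0$ rounds gives $\sum_tE_t/t\le CL$.

By (5), $G_{t+1}/|w_{t+1}|^2=(1+\nu_t)\,G_t/|w_t|^2$, where
$$0\le\nu_t\le C\big(L^2/t^2+E_t/t\big).$$
Also $G_1/|w_1|^2\le1+CL$. Hence $G_t/|w_t|^2$ converges to a number in $[1,1+C\varepsilon]$, and $|w_t|\asymp\sqrt t$. The claim about $|Z_t|$ follows because $G_t/|u_t|^2\to1$. ∎

The perturbation in (3) has a summable net effect on the modulus. Its effect on the argument has a fixed sign to leading order, and it accumulates.

**Lemma 3 (The argument diverges).** *We have $|Z_{t+1}-Z_t|\le C\varepsilon/t$. If $\varepsilon>0$, the set of limit points of $Z_t$ is the whole circle $\{|Z|=r\}$.*

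*Proof.* With $p=\operatorname{Re}u_t$, equation (3) gives
$$\frac{Z_{t+1}}{Z_t}=1+\frac{ih_t\kappa(p)}{(1+ih_t)u_t}.$$
The first claim follows from Lemma 2. For large $t$, taking logarithms gives arguments $\chi_t$ of $Z_t$ with
$$\chi_{t+1}-\chi_t=\frac{h_t\,p\,\kappa(p)}{|u_t|^2}+O(t^{-3/2}).$$
The error is summable and the main term is nonnegative. For large $t$, the main term is at least $cL/t$ whenever $|\cos\theta_t|\ge1/2$. By (6), this happens in at least $cT$ rounds of every late block $T\le t<2T$. Each such block therefore contributes at least a fixed positive multiple of $L$.

Thus $\chi_t\to\infty$, with increments tending to zero. Every angle is then a limit point of $\chi_t$ modulo $2\pi$. ∎

### 3.3 Non-Convergence of the Averages

For $Z\in\mathbb C$, define $m(Z)\in\mathbb R^n$ by
$$m_0=0,\qquad m_a=\sigma|a_1Z+a_2|\quad(a\in P),\qquad m_b=|b_1Z+b_2|\quad(b\in Q).$$
Put $\mu(Z)=m(Z)/\|m(Z)\|_1$. Since $\|m(Z)\|_1\ge2\sigma$, the map $\mu$ is Lipschitz.

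We have $\sum_{a\in P}m_aa=\sum_{b\in Q}m_bb=0$. Hence $A\mu(Z)\le0$, and every $\mu(Z)$ is an equilibrium strategy. The next lemma shows that $\mu(Z_t)$ is what RM plays on average over one turn.

**Lemma 4 (Averaging over turns).** *For every $\gamma\ge0$,*
$$\bar x_\gamma^T=\frac{\sum_{t\le T}t^\gamma\mu(Z_t)}{\sum_{t\le T}t^\gamma}+O(T^{-1/2}).$$

*Proof.* Divide time into consecutive windows. For a window starting at $s$, put $\tau_t=\sum_{s\le j<t}h_j$. The next window starts at the first $s'$ with $\tau_{s'}\ge2\pi$. By Lemma 2, $s'-s\asymp\sqrt s$.

Since $1+ih=\exp(ih+O(h^2))$, Lemmas 2 and 3 give, for $s\le t\le s'$,
$$w_t=w_se^{i\tau_t}+O(1),\qquad Z_t=Z_s+O(s^{-1/2}).$$
For any label $a$, we have $\langle a,p^t\rangle+i\langle a,q^t\rangle=w_t(a_1Z_t+a_2)$. Insert this in (4) and use $x^{t+1}=h_t[R^t]^+/\sigma$. We obtain
$$x_a^{t+1}=\frac{h_t}{\sigma}\Big(\big[\operatorname{Re}\big(w_s(a_1Z_s+a_2)e^{i\tau_t}\big)\big]^++O(1)\Big)\qquad(a\in P),$$
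$$x_b^{t+1}=\frac{h_t}{\sigma^2}\Big(\big[-\operatorname{Im}\big(w_s(b_1Z_s+b_2)e^{i\tau_t}\big)\big]^++O(1)\Big)\qquad(b\in Q).$$

Summing over the window gives Riemann sums with mesh $O(s^{-1/2})$ on an interval of length $2\pi+O(s^{-1/2})$. The integrands have size and Lipschitz constant $O(\sqrt s)$. As $\int_0^{2\pi}[\operatorname{Re}(\zeta e^{i\tau})]^+d\tau=2|\zeta|$, we conclude that
$$\sum_{s<t\le s'}x^t=\frac{2|w_s|}{\sigma^2}\,m(Z_s)+O(1).$$
The coordinates of the left side add up to $s'-s$. It follows that
$$\sum_{s<t\le s'}x^t=(s'-s)\mu(Z_s)+O(1)=\sum_{s<t\le s'}\mu(Z_t)+O(1).$$

There are $O(\sqrt T)$ windows before time $T$, and an incomplete one has length $O(\sqrt T)$. Hence $\sum_{t\le T}(x^t-\mu(Z_t))=O(\sqrt T)$. Summation by parts gives $\sum_{t\le T}t^\gamma(x^t-\mu(Z_t))=O(T^{\gamma+1/2})$, as required. ∎

In particular, every limit point of $\bar x_\gamma^T$ is an equilibrium strategy. We can now prove that there is more than one.

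**Theorem 1 (Non-convergence of the average of RM).** *For every $k\ge1$, $\varepsilon\in(0,1]$ and $\gamma\ge0$, the sequence $\bar x_\gamma^T$ produced by Algorithm 1 has no limit. In particular, this holds in the $10\times10$ game (2).*

*Proof.* We use a standard Tauberian argument. Suppose that $\bar x_\gamma^T\to x^\star$, and fix $\lambda>1$. Applying Lemma 4 at $T$ and $\lfloor\lambda T\rfloor$ and subtracting gives
$$\frac{\sum_{T<t\le\lambda T}t^\gamma\mu(Z_t)}{\sum_{T<t\le\lambda T}t^\gamma}\longrightarrow x^\star.$$
By Lemma 3, the left side is within $C(\lambda-1)$ of $\mu(Z_T)$. Letting $T\to\infty$ and then $\lambda\downarrow1$ shows that $\mu(Z_T)\to x^\star$.

Both $r$ and $-r$ are limit points of $Z_T$, so $\mu(r)=\mu(-r)$. However, the ratio $\mu_{5d'}/\mu_{e_2}$ equals $5(r-1)/\sigma$ at $r$ and $5(r+1)/\sigma$ at $-r$. This is a contradiction. ∎

### 3.4 Size of the Oscillation

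When $\varepsilon=0$, we have $Z_t\equiv1$, and the average converges to $\mu(1)$. A small positive $\varepsilon$ makes $Z_t$ rotate slowly. The average then follows it closely, so the oscillation is large.

**Theorem 2 (Nearly maximal oscillation).** *For $\varepsilon\in(0,1]$ and $\gamma\ge0$, the sequence $\bar x_\gamma^T$ has two limit points at total variation distance at least*
$$\frac{6k}{6k+\sqrt{50k}}-C_{k,\gamma}\,\varepsilon.$$
*Taking $k$ large and then $\varepsilon$ small makes this distance arbitrarily close to $1$.*

*Proof.* Lemma 3 gives $|Z_T-Z_t|\le C\varepsilon\log(T/t)$ for $t\le T$. The $t^\gamma$-weighted average of $\log(T/t)$ tends to $1/(\gamma+1)$. Lemma 4 therefore yields
$$\|\bar x_\gamma^T-\mu(Z_T)\|_1\le C\varepsilon+o(1).$$
Since $|r-1|\le C\varepsilon$, there are limit points within $C\varepsilon$ of both $\mu(1)$ and $\mu(-1)$.

Both $m(1)$ and $m(-1)$ give weight $\sigma$ to each action in $P$. On $Q$, the first has total weight $24k$ and is supported on multiples of $d$. The second has total weight $20k$ and is supported on multiples of $d'$. The total variation distance between $\mu(1)$ and $\mu(-1)$ is thus $1-4\sigma/(4\sigma+24k)=6k/(6k+\sigma)$. ∎

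## 4 Non-Convergence of the BNN Dynamics

The preceding proof uses the fact that both players start identically. In continuous time, phase drift can be made robust to the initial condition. The two-player BNN dynamics are
$$\dot x=\phi-\|\phi\|_1x,\qquad\dot y=\psi-\|\psi\|_1y, \tag{7}$$
where $v=x^\top Ay$, $\phi=[Ay-v\mathbf 1]^+$ and $\psi=[v\mathbf 1-A^\top x]^+$. We use the classical method of averaging (Sanders et al., 2007). Because the field is not smooth, we prove the required estimates directly in Appendix A. Notation in this section is independent of Section 3.

**The game.** For parameters $\delta\ge0$ and $\omega>0$, label the nine rows and four columns by
$$a\in\{e_1,\ -\tfrac35e_1,\ -\tfrac45e_1,\ \pm e_2,\ \delta(\pm2,\pm1)\},\qquad b\in\{-e_1,\ 2e_1,\ \pm\omega e_2\},$$
and let $A_{ab}=\langle a,b\rangle$. Put $\xi=\sum_ax_aa$, $\eta=\sum_by_bb$ and $z=(\xi,\eta)$. Then $v=\langle\xi,\eta\rangle$, and every strategy pair with $z=0$ is an equilibrium. Equation (7) gives the closed system
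$$\dot\xi=\sum_a(a-\xi)[\langle a,\eta\rangle-v]^+,\qquad\dot\eta=\sum_b(b-\eta)[v-\langle b,\xi\rangle]^+. \tag{8}$$

**The leading terms.** The part of (8) that is homogeneous of degree one is $X=(\nabla f(\eta),-\nabla g(\xi))$. Here $f=\frac12\sum_a([\langle a,\eta\rangle]^+)^2=f_1+f_2$ and $g=\frac12\sum_b([-\langle b,\xi\rangle]^+)^2=g_1+g_2$, with
$$f_1=\tfrac{1+8\delta^2}2\eta_1^2,\quad f_2=\tfrac{1+2\delta^2}2\eta_2^2,\quad g_1=\tfrac12([\xi_1]^+)^2+2([-\xi_1]^+)^2,\quad g_2=\tfrac{\omega^2}2\xi_2^2.$$
Write (8) as $\dot z=X(z)+W(z)$, so that $W(z)=O(\|z\|^2)$ near $0$. Set $\alpha(\eta)=\sum_a[\langle a,\eta\rangle]^+$ and $\beta(\xi)=\sum_b[-\langle b,\xi\rangle]^+$. If $z$ lies off the hyperplanes $\langle a,\eta\rangle=0$ and $\langle b,\xi\rangle=0$, expanding (8) gives
$$\lim_{\rho\downarrow0,\ z'\to z}\frac{W(\rho z')}{\rho^2}=Y(z):=\big(-\alpha\xi-v\nabla\alpha,\ -\beta\eta-v\nabla\beta\big). \tag{9}$$

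**Amplitudes and phases.** Under $X$, the pairs $(\xi_j,\eta_j)$ are independent oscillators. They conserve the amplitudes $\rho_j=\sqrt{2f_j+2g_j}$ and have periods
$$T_1=\frac{3\pi}{2\sqrt{1+8\delta^2}},\qquad T_2=\frac{2\pi}{\omega\sqrt{1+2\delta^2}}.$$
Let $s_j\in\mathbb R/T_j\mathbb Z$ be the time under $X$ since oscillator $j$ crossed $\{\xi_j=0,\ \eta_j>0\}$. It is invariant under scaling and increases at unit speed, so
$$ds_j=(\eta_j\,d\xi_j-\xi_j\,d\eta_j)/\rho_j^2.$$
Put $r=\rho_2/\rho_1$ and $\chi=s_1-s_2$, with the phases lifted continuously to $\mathbb R$ along trajectories.

If $T_1/T_2$ is rational, all orbits of $X$ have a common period $T$. An orbit with $\rho_1=1$ is then specified by $(r,\chi)$. For $F\in\{\log\rho_1,\log r,\chi\}$, let $D_F(r,\chi)$ be the time average of $dF(Y)$ on that orbit.

**Lemma 5 (Averaged drift).** *Arbitrarily close to $(0,3)$ there are parameters $(\delta,\omega)$, with $\delta>0$ and $T_1/T_2$ rational, for which the following holds with some $c>0$. For all $r\in[1,\frac32]$ and all $\chi$,*
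$$D_{\log\rho_1}\le-c,\qquad D_\chi\ge c,\qquad D_{\log r}\ge c\ \text{ if }r\le\tfrac{21}{20},\qquad D_{\log r}\le-c\ \text{ if }r\ge\tfrac65.$$

Fix such parameters with $\delta<\frac1{10}$ and $|\omega-3|<\frac1{10}$. For a solution of (8), write $\varrho_l,r_l,\chi_l$ for the values of $\rho_1,r,\chi$ at time $lT$.

**Lemma 6 (Persistent rotation).** *There is $\rho^\star>0$ such that every solution starting in $U=\{0<\rho_1<\rho^\star,\ 1<r<\frac32\}$ lies in $U$ at all times $lT$ and satisfies*
$$\varrho_l\to0,\qquad\sum_l\varrho_l=\infty,\qquad|r_{l+1}-r_l|+|\chi_{l+1}-\chi_l|\le C\varrho_l,\qquad\chi_l\to\infty.$$

Let $m_a(r,\chi)$ be the time average of $[\langle a,\eta\rangle]^+$ on the orbit of $X$ specified by $(r,\chi)$. This function is Lipschitz, and it is periodic in $\chi$.

**Lemma 7 (The strategies detect the phase).** *For $a=\delta(2,1)$ and every $r\in[1,\frac32]$, the function $m_a(r,\cdot)$ is not constant.*

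**Theorem 3 (Non-convergence of BNN).** *There is a $9\times4$ zero-sum game and a nonempty relatively open subset of $\Delta^9\times\Delta^4$ from which the solution of (7) approaches the equilibrium set but has no limit.*

*Proof.* The convex hulls of the row labels and of the column labels each contain a neighborhood of $0$. Hence the strategy pairs with $z\in U$ form a nonempty relatively open set. From any such pair, $z(t)\to0$ by Lemma 6.

Suppose that $x(t)\to x^\star$, and put $m^l=m(r_l,\chi_l)$. During the $l$-th period, $z/\varrho_l$ is within $O(\varrho_l)$ of an orbit of $X$, by Grönwall's inequality. Also $\phi_a=[\langle a,\eta\rangle]^++O(\varrho_l^2)$. Integrating (7) gives
$$x((l+1)T)-x(lT)=T\varrho_l\,(V_l+o(1)),\qquad V_l:=m^l-\|m^l\|_1x^\star.$$

We claim that $V_l\to0$. Otherwise, some coordinate of $V_l$ has absolute value at least $2\tau>0$ for infinitely many $l$. Lemma 6 gives $\|V_{l+1}-V_l\|\le C\varrho_l$. After each such late index, that coordinate therefore keeps its sign and has size at least $\tau$ on a stretch over which $\sum\varrho_l\ge\tau/(2C)$. The corresponding coordinate of $x$ moves by a fixed amount on each stretch, contradicting convergence.

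Thus $m^l/\|m^l\|_1$ converges. The coordinate $m_{e_1}$ is a positive constant and $m^l$ is bounded, so $m^l$ itself converges. Since $m_{e_2}$ is a positive multiple of $r$, we get $r_l\to r^\star$ for some $r^\star\in[1,\frac32]$. Finally, $\chi_l\to\infty$ with vanishing increments, so $m(r^\star,\cdot)$ must be constant. This contradicts Lemma 7. ∎

## 5 Conclusions

The classical guarantee for RM cannot be strengthened from convergence to the equilibrium set to convergence to an equilibrium. From the standard initialization, its output can oscillate between almost disjoint equilibrium strategies, and polynomial averaging does not prevent this. The two-player BNN dynamics fail in a similar way on an open set.

Our discrete-time proof uses simultaneous updates, exact payoffs and undiscounted regrets. It does not settle the question for RM$^+$, alternating updates or discounted regrets. Whether the average of RM can fail to converge from an open set of initial strategy pairs is also left open.

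## References

- J. P. Bailey and G. Piliouras. Multiplicative weights update in zero-sum games. *EC*, 2018.
- J. P. Bailey and G. Piliouras. Multi-agent learning in network zero-sum games is a Hamiltonian system. *AAMAS*, 2019.
- J. Bolte, C. W. Combettes, and E. Pauwels. The iterates of the Frank–Wolfe algorithm may not converge. *Mathematics of Operations Research*, 2024.
- G. W. Brown and J. von Neumann. Solutions of games by differential equations. *Contributions to the Theory of Games I*, 1950.
- Y. Freund and R. E. Schapire. Adaptive game playing using multiplicative weights. *Games and Economic Behavior*, 1999.
- S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. *Econometrica*, 2000.
- J. Hofbauer and W. H. Sandholm. Stable games and their dynamics. *Journal of Economic Theory*, 2009.
- L. Leal. Which Nash equilibrium? Solver-dependent selection on zero-sum Nash polytopes. arXiv:2606.28308, 2026.
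- C.-W. Lee, C. Kroer, and H. Luo. Last-iterate convergence in extensive-form games. *NeurIPS*, 2021.
- B. Li and L. Huang. Why last-iterate scale-invariant regret matching converges linearly? arXiv:2609.38162, 2026.
- T. Lin, Q. Qian, Y. Shi, and J. Li. Does regret matching converge in potential games? arXiv:2612.30801, 2026.
- J. Moon. Zero-sum fictitious play cannot converge to a point. arXiv:2604.07544, 2026.
- A. D. Nguyen, I. Anagnostides, B. H. Zhang, and T. Sandholm. On the convergence of alternating regret matching algorithms. arXiv:2611.02521, 2026.
- J. A. Sanders, F. Verhulst, and J. Murdock. *Averaging Methods in Nonlinear Dynamical Systems*. Springer, 2007.
- T. Zhang and L. Stella. Teaching an old dynamics new tricks: Regularization-free last-iterate convergence in zero-sum games via BNN dynamics. arXiv:2602.08938, 2026.
- M. Zinkevich, M. Johanson, M. Bowling, and C. Piccione. Regret minimization in games with incomplete information. *NeurIPS*, 2007.

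## A Proofs for Section 4

### A.1 Proof of Lemma 5

First take $(\delta,\omega)=(0,3)$. Then $\alpha=\alpha_1(\eta_1)+\alpha_2(\eta_2)$ and $\beta=\beta_1(\xi_1)+\beta_2(\xi_2)$, where
$$\alpha_1=\tfrac65|\eta_1|-\tfrac15\eta_1,\qquad\alpha_2=|\eta_2|,\qquad\beta_j=\sqrt{2g_j}.$$
Parametrize the oscillators by $\eta_j=\rho_j\cos\theta_j$, so that $\beta_j=\rho_j|\sin\theta_j|$.

- For oscillator 1 on $(0,\pi)$, we have $\xi_1=\rho_1\sin\theta_1$ and $\dot\theta_1=1$.
- For oscillator 1 on $(\pi,2\pi)$, we have $\xi_1=\frac12\rho_1\sin\theta_1$ and $\dot\theta_1=2$.
- For oscillator 2, we have $\xi_2=\frac13\rho_2\sin\theta_2$ and $\dot\theta_2=3$.

Let $\mathbb E$ denote the average over *independent* uniform phases $s_1,s_2$. The pair $(\cos\theta_j,|\sin\theta_j|)$ has the same law as for a uniform angle. The law of $(\xi_j,\eta_j)$ is invariant under $\eta_j\mapsto-\eta_j$. In particular, $v_j=\xi_j\eta_j$ has mean zero.

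Homogeneity gives $\xi_jg_j'=2g_j$, $\eta_jf_j'=2f_j$, $\eta_j\alpha_j'=\alpha_j$ and $\xi_j\beta_j'=\beta_j$. For $\{j,k\}=\{1,2\}$, equation (9) then yields
$$\rho_j^2\,d\log\rho_j(Y)=-2g_j(2\alpha_j+\alpha_k)-2f_j(2\beta_j+\beta_k)-v_k(g_j'\alpha_j'+f_j'\beta_j'),$$
$$\rho_j^2\,ds_j(Y)=(2v_j+v_k)(\beta_j-\alpha_j)+v_j(\beta_k-\alpha_k).$$

For a uniform angle, $|\cos\theta|$ has mean $2/\pi$ and $\sin^2\theta\,|\cos\theta|$ has mean $2/(3\pi)$. The same holds with sine and cosine exchanged. With $n_1=11/5$ and $n_2=2$, the first identity gives
$$\mathbb E\,d\log\rho_j(Y)=-\frac4{3\pi}n_j\rho_j-\frac1\pi n_k\rho_k.$$
In the second identity, only the odd part of $\alpha_1$ survives averaging. Thus $\mathbb E\,ds_2(Y)=0$ and
$$\mathbb E\,ds_1(Y)=\frac{2\,\mathbb E[\xi_1\eta_1^2]}{5\rho_1^2}=\frac{2\rho_1}5\cdot\frac2{3\pi}\Big(1-\frac14\Big)\int_0^\pi\sin\theta\cos^2\theta\,d\theta=\frac{2\rho_1}{15\pi}.$$
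At $\rho_1=1$, the averages for $\log\rho_1$, $\chi$ and $\log r$ are therefore
$$-\frac{44}{15\pi}-\frac{2r}\pi,\qquad\frac2{15\pi},\qquad\frac{11/5-2r}{3\pi}. \tag{10}$$
They have the required signs, with a uniform margin.

Now let $(\delta,\omega)\to(0,3)$ with $\delta>0$ and $T_1/T_2=M/N\ne9/4$ in lowest terms. Since $M/N\to9/4$, both $M$ and $N$ tend to infinity. In the coordinates $(s_1/T_1,s_2/T_2)$, the orbits are closed lines of direction $(N,M)$ on the unit torus. Each fixed nontrivial character eventually has mean zero on all of these lines. Hence the lines equidistribute, uniformly in their position.

In these coordinates, $dF(Y)$ differs from its value at $(0,3)$ by a uniformly vanishing error. Indeed, the four rows $\delta(\pm2,\pm1)$ contribute $O(\delta)$, and the signs of $\xi_j$ and $\eta_j$ do not depend on the parameters. At $(0,3)$, the function $dF(Y)$ is a finite sum of powers of $r$ times Riemann integrable functions of the phases. So the averages $D_F$ converge to (10), uniformly in $\chi$ and $r\in[1,\frac32]$. ∎

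### A.2 Proof of Lemma 6

Consider a sequence of initial states with $r\in[1,\frac32]$ and $\rho=\rho_1(0)\to0$. Pass to a subsequence along which $z(0)/\rho$ converges. The field $X$ is Lipschitz and positively homogeneous, and $W=O(\|z\|^2)$. By Grönwall's inequality, $z(\cdot)/\rho$ converges uniformly on $[0,T]$ to an orbit of $X$.

That orbit meets the hyperplanes excluded in (9) only finitely often. This is clear for the coordinate hyperplanes. For the others, $2\eta_1\pm\eta_2$ is piecewise a sum of two nonzero sinusoids with different frequencies.

For each of our three functions $F$, we have $dF(X)=0$. Where both amplitudes are positive, $dF$ is continuous and homogeneous of degree $-1$. By (9) and dominated convergence,
$$\frac{F(z(T))-F(z(0))}\rho=\int_0^TdF_{z/\rho}\Big(\frac{W(z)}{\rho^2}\Big)\,dt\longrightarrow T\,D_F,$$
with $D_F$ evaluated on the limiting orbit.

The sequence was arbitrary. Hence, by Lemma 5, there are $\rho^\star,c,C>0$ such that $z(lT)\in U$ implies
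$$c\varrho_l\le\log\frac{\varrho_l}{\varrho_{l+1}}\le C\varrho_l,\qquad c\varrho_l\le\chi_{l+1}-\chi_l\le C\varrho_l,\qquad|r_{l+1}-r_l|\le C\varrho_l.$$
Moreover, $r_{l+1}>r_l$ if $r_l\le\frac{21}{20}$, and $r_{l+1}<r_l$ if $r_l\ge\frac65$. After decreasing $\rho^\star$ so that $C\rho^\star<\frac1{20}$, the time-$T$ map sends $U$ into itself.

The lower bound on $\log(\varrho_l/\varrho_{l+1})$ gives $\varrho_l\to0$. The upper bound then gives $\sum_l\varrho_l=\infty$, and so $\chi_l\to\infty$. ∎

### A.3 Proof of Lemma 7

Let $\eta_1(t)$ and $\eta_2(t)$ be the motions under $X$ with amplitudes $\rho_1=1$ and $\rho_2=r$, and with phase zero at time zero. Both have Lipschitz derivatives. We must show that
$$\Gamma(\chi)=\int_0^T[2\eta_1(t+\chi)+\eta_2(t)]^+\,dt$$
is not constant.

While $\xi_1>0$, the point $(2\eta_1,2\dot\eta_1)$ travels along an arc from $(2/\sqrt{1+8\delta^2},\,0)$ to $(0,-2)$. The point $-(\eta_2,\dot\eta_2)$ traces an ellipse with semiaxes $r/\sqrt{1+2\delta^2}\le\frac32$ and $r\omega>2$. The arc starts outside this ellipse and ends inside it, so they meet at a point where $\dot\eta_1\ne0$.

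Consequently there are $t_0$ and $\chi_0$ such that the functions
$$H(t)=2\eta_1(t+\chi_0)+\eta_2(t),\qquad J(t)=2\dot\eta_1(t+\chi_0)$$
satisfy $H(t_0)=H'(t_0)=0$ and $J(t_0)\ne0$.

For real $p,q$, we have $[p+q]^++[p-q]^+-2[p]^+=[\,|q|-|p|\,]^+$. Hence, for small $s>0$,
$$\Gamma(\chi_0+s)+\Gamma(\chi_0-s)-2\Gamma(\chi_0)=\int_0^T\big[\,s|J(t)|-|H(t)|\,\big]^+dt+O(s^2).$$
Since $|H(t)|\le C(t-t_0)^2$, the integrand is at least $cs$ on an interval of length $c\sqrt s$. The right side is therefore at least $c^2s^{3/2}-O(s^2)$, which is positive for small $s$. Thus $\Gamma$ is not constant. ∎
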